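\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Infinitely many geometric triangulations of 3-braids]{Infinitely many geometric triangulations for families of hyperbolic 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be the full twist on three strands. For all $|k|\ge2$ and $p,q\ge1$, we give an explicit geometric triangulation, with $p+q+|k|$ tetrahedra, of the complement of the closure of $C^k\sigma_1^p\sigma_2^{-q}$. Every knot in this family, every $(-2,3,n)$-pretzel knot or link with $n\ge7$, and every hyperbolic T-link on three strands is then shown to have infinitely many geometric triangulations, as conjectured by Futer, Hamilton, and Hoffman. We also prove their conjecture for almost all closed 3-braids.
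\end{abstract}

\maketitle

\section{Introduction}

An ideal triangulation of a cusped hyperbolic 3-manifold is \emph{geometric} if the complete metric is obtained by making each tetrahedron a hyperbolic ideal tetrahedron of positive volume. We study such triangulations for complements of closed 3-braids. Let $\sigma_1,\sigma_2$ be the standard generators of $B_3$ and let $C=(\sigma_1\sigma_2)^3$. A 3-braid with hyperbolic closure is conjugate to $C^ku$, where $u$ is a word in $\sigma_1$ and $\sigma_2^{-1}$ using both letters \cite[Theorem~5.5]{FKP}. Write $X(k,p,q)$ for the complement of the closure of $C^k\sigma_1^p\sigma_2^{-q}$, where $p,q\ge1$. This closure is a knot exactly when $p$ and $q$ are odd. The mirror image of $X(k,p,q)$ is $X(-k,q,p)$, so we state results about this family for positive $k$.

Nimershiem \cite{Ni} found a geometric triangulation with $2p+1$ tetrahedra of $X(2,p,1)$, the complement of the $(-2,3,p+6)$-pretzel. She asked for extensions to $X(k,p,1)$ with $k\ge2$, which would cover all hyperbolic T-links on three strands, to $X(2,p,q)$, and to longer words \cite[Section~6]{Ni}. Other explicit families appear in \cite{Gu,GS,HP,IMP}.

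Ge \cite{Ge} has since proved that every cusped hyperbolic 3-manifold has a geometric triangulation. He subdivides the Epstein--Penner decomposition, so his method yields finitely many triangulations and does not describe them in terms of a diagram. Futer, Hamilton, and Hoffman conjecture that there are always \emph{infinitely many} \cite[Conjecture~1.1(2)]{FHH}, and they prove this after passing to a finite cover. To our knowledge, the only knot in $S^3$ for which it was known is the figure-eight, treated by Dadd and Duan \cite{DD}.

Our main result, Theorem~\ref{thm:main}, strengthens Nimershiem's theorem in two ways. First, for all $k\ge2$ and $p,q\ge1$ we give a geometric triangulation of $X(k,p,q)$ with $p+q+k$ tetrahedra. This settles her first two questions, and the proof does not assume hyperbolicity. Second, if the closure is a knot or if $q=1$, we construct infinitely many geometric triangulations. This case includes every manifold in her theorem. For longer words, Theorem~\ref{thm:generic} gives infinitely many geometric triangulations for every $k$ and all but an exponentially small proportion of the words $u$ of a given length. We do not prove the conjecture for every hyperbolic 3-braid.

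The infinite sequences of 2-3 moves come from Dadd and Duan's configuration of two tetrahedra; the work here is to place that configuration inside a geometric triangulation. We fill the braid axis with layered solid tori and chains, as in \cite{GS,Th}, and compute shapes in Ptolemy coordinates \cite{GTZ}. In place of the volume maximization of \cite{Ni}, we use a continuity argument in the spirit of J\o rgensen's work on punctured torus groups (see \cite{ASWY}).

\subsection*{Organization}
Section~\ref{sec:tri} constructs the triangulations, and Section~\ref{sec:shapes} expresses their shapes through three complex unknowns. Section~\ref{sec:exist} finds a solution of the resulting equations with controlled arguments. The main theorem is proved in Section~\ref{sec:geom}, and longer words are treated in Section~\ref{sec:extend}.

\section{Ideal triangulations}\label{sec:tri}

We name a simplex by the ideal vertices of one of its lifts to the universal cover. The order of the vertices gives an orientation, and a minus sign reverses it.

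\subsection{The complement of the braid and its axis}

Let $M$ be the complement of the braid axis in $X=X(k,p,q)$. It fibers over the circle with fiber a 4-punctured sphere. The fiber group $F$ is free on meridians $x_1,x_2,x_3$, and $g=x_3x_2x_1$ runs along the axis. The letters $\sigma_1$ and $\sigma_2^{-1}$ change a triple of meridians $(y_1,y_2,y_3)$ to
\[
(y_2,\ y_2y_1y_2^{-1},\ y_3)\qquad\text{and}\qquad(y_1,\ y_2^{-1}y_3y_2,\ y_2),
\]
respectively, and $C$ conjugates it by $g$. Identify each meridian with the ideal vertex that it fixes, and let $\infty$ be the vertex fixed by $g$. Starting from $(x_1,x_2,x_3)$, write
\[
(V_j,V_{j+1},U)\ \text{ for the triple after }\sigma_1^j,\qquad
(V_p,W_{j+1},W_j)\ \text{ for the triple after }\sigma_1^p\sigma_2^{-j}.
\]
Thus $W_0=U$ and $W_1=V_{p+1}$. Put $U_i=g^iU$ and $U'=U_{-1}$. The element $h=x_2x_1$ takes $V_j$ to $V_{j+2}$ and $U'$ to $U$. The group $\pi_1M$ is generated by $F$ and an element $t$, commuting with $g$, such that
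\[
t(V_0,V_1,U)=(V_p,W_{q+1},W_q).
\]
The meridian of the axis is $g^kt$.

The layered triangulation of $M$ \cite{FH,Gu} has two tetrahedra for each letter, and each has one vertex on the axis. They are the cones from $\infty$ over the triangles
\[
\begin{array}{lll}
(U,V_j,V_{j+1}),&(U',V_j,V_{j+1})&(0\le j<p),\\[2pt]
(V_p,W_j,W_{j+1}),&(gV_p,W_j,W_{j+1})&(0\le j<q).
\end{array}
\]
The two rows tile the quadrilaterals $(U,V_0,U',V_p)$ and $(V_p,W_0,gV_p,W_q)$, which together form the cusp torus of the axis.

\subsection{A triangulation for all $k\ge2$}\label{sec:tau}

One 2-3 move and $p-1$ 3-2 moves replace the cones in the first row by tetrahedra around a new edge $UU'$. These are the cones over $(U,U',V_0)$ and $(U,U',V_p)$, together with
\[
S_j=(U,U',V_j,V_{j+1})\qquad(0\le j<p).
\]
The same moves in the second row give two cones and the tetrahedra
\[
S_j'=(V_p,gV_p,W_{j+1},W_j)\qquad(0\le j<q).
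\]
Let $\mathcal A(V)$ be the annulus formed by the triangles $(U,U',V)$ and $(U,V,gV)$. The bases of the four cones make up $\mathcal A(V_p)$ and $\mathcal A(V_0)$. Discard the cones and layer the tetrahedra
\[
H_l=(U,U',g^{l-1}V_p,g^lV_p)\qquad(1\le l\le k)
\]
on $\mathcal A(V_p)$. Each $H_l$ exchanges a diagonal, turning $\mathcal A(g^{l-1}V_p)$ into $\mathcal A(g^lV_p)$. Finally, glue $\mathcal A(g^kV_p)$ to $\mathcal A(V_0)$.

The $H_l$ form a solid torus in which the path $V_0,U,V_p,gV_p,\dots,g^kV_p$ bounds a disk. This path represents $g^kt$, so we have an ideal triangulation $\tau$ of $X$ with $p+q+k$ tetrahedra. The orientations are coherent, because $S_0,\dots,S_{p-1},H_1,\dots,H_k$ are consecutive around $UU'$, and $S'_{q-1},\dots,S_0',H_1$ are consecutive around the edge from $V_p$ to $gV_p$.

\subsection{A second triangulation when $q=1$}

Suppose $q=1$ and $|k|\ge2$. Then $t(V_{-1},V_0,U)=(U',V_p,V_{p+1})$. Perform the moves above in the first row only. The triangles of the second row are translates of $(U,V_p,V_{p+1})$ and $(U',V_{-1},V_0)$. A 2-3 move across $(\infty,U,V_p)$ creates $S_p$, and a 3-2 move at the edge $\infty V_0$ then creates $S_{-1}$.

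Two cones remain, over $(U,U',V_{p+1})$ and $(U,U',V_{-1})$. Replace them by the layered solid torus with meridian $g^kt$. In $X$ we have $V_{p+1}=U_{-k}$ and $V_{-1}=U_{k-1}$. Put
\[
T_l=(U,U',U_{-l-1},U_{-l}).
\]
The solid torus consists of $T_2,\dots,T_{k-1}$ if $k\ge2$, and of $-T_2,\dots,-T_{|k|}$ if $k\le-2$. (For $k=2$ it degenerates to a M\"obius band.) Together with $S_{-1},\dots,S_p$, it gives a coherently oriented triangulation $\tau_1$ of $X$.

\subsection{Producing a Dadd--Duan pair}\label{sec:hat}

\begin{defn}
Two distinct tetrahedra form a \emph{Dadd--Duan pair} at the vertex $v$ if they have lifts with vertex sets $\{v,y,y',xy\}$ and $\{v,y,y',x^{-1}y'\}$, where $x$ is the meridian fixing $v$.
\end{defn}

Set
\[
D_j=(U,U',V_{j-1},V_{j+1}),\qquad Y_j=(U,V_j,V_{j+1},V_{j+2})=h(U',V_{j-2},V_{j-1},V_j).
\]
A 2-3 move replaces $S_{j-1},S_j$ by $Y_{j-1},D_j,-Y_{j+1}$. If we do the same to $S_{j+1},S_{j+2}$, then $-Y_{j+1}$ and $Y_{j+1}$ surround an edge of degree two. The edges opposite to it are the two new edges, which are distinct, and the four outer faces are glued to other tetrahedra. So a 2-0 move cancels these two tetrahedra. By induction, if $j-i$ is positive and even, we may replace
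\begin{equation}\label{eq:move}
S_i,\dots,S_{j-1}\qquad\text{by}\qquad Y_i,\ D_{i+1},D_{i+3},\dots,D_{j-1},\ -Y_j.
\end{equation}
Likewise, $S'_i,\dots,S'_{j-1}$ may be replaced by $-Y'_i,D'_{i+1},D'_{i+3},\dots,D'_{j-1},Y'_j$, where
\[
D'_j=(V_p,gV_p,W_{j+1},W_{j-1}),\qquad Y'_j=(V_p,W_j,W_{j+1},W_{j+2}).
\]

When $q=1$, let $K=t^{-1}V_{p-1}=x_1^{-1}U$. This is also the image of $U'$ under the meridian at $V_{-1}$, and $Y_{p+1}$ is a translate of $(V_{-1},K,V_0,U)$. For $k\ge2$, we define a triangulation $\hat\tau$ of $X(k,p,q)$ in four cases.

\begin{description}
\item[Case I] ($p,q\ge3$ odd.) In $\tau$, replace $S_0,\dots,S_{p-2}$ and $S_1',\dots,S'_{q-1}$ as above. Then $Y_0=(U,V_0,V_1,x_2V_0)$ and $t^{-1}Y_q'=(V_0,U,V_1,x_2^{-1}U)$ form a Dadd--Duan pair at $V_1$. There are $(p+q)/2+k+5$ tetrahedra.

\item[Case II] ($q=1$, $p$ even.) In $\tau_1$, apply \eqref{eq:move} to $S_{-1},\dots,S_p$. Then $Y_{-1}$ and $-Y_{p+1}$ form a pair at $V_0$. There are $p/2+k+1$ tetrahedra.

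\item[Case III] ($q=1$, $p$ odd.) In $\tau_1$, apply \eqref{eq:move} to $S_0,\dots,S_p$. A 2-3 move across $(U,V_{-1},V_0)$ then replaces $S_{-1}$ and $-Y_{p+1}$ by
\[
E_1=(K,U',V_{-1},V_0),\quad E_2=(U,U',K,V_0),\quad E_3=(U,U',V_{-1},K).
\]
Now $E_1$ and $h^{-1}Y_0$ form a pair at $V_{-1}$. There are $(p+5)/2+k$ tetrahedra.

\item[Case IV] ($p=1$, $q\ge3$ odd.) Pass to the mirror image, so that $q=1$, $p\ge3$ is odd, and $k\le-2$. Perform the moves of Case~III. The edge $UV_{-1}$ is then surrounded by $E_3$, $-T_{|k|}=(U,U',U_k,V_{-1})$, and $t^{-1}D_p=(U_k,V_{-1},K,U)$. A 3-2 move replaces these by
\[
E_4=(U_k,U',V_{-1},K),\qquad E_5=(U,U',U_k,K).
\]
The pair at $V_{-1}$ survives. In the original parameters there are $(q+5)/2+k$ tetrahedra.
\end{description}

\section{Shapes of the tetrahedra}\label{sec:shapes}

\subsection{A system of equations}

Let $n=p/2$ and $m=q/2$. For non-real $\alpha,\beta,\gamma$, consider the equations
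\begin{gather}
\zeta=\tan\alpha\tan n\alpha,\qquad-\bar\zeta=\tan\beta\tan m\beta,\qquad-1/\zeta=\tan\gamma\tan k\gamma,\label{eq:tan}\\
cc'=a^2+b^2-4\sin^2\gamma,\label{eq:markov}
\end{gather}
where
\[
a=2\cos\alpha,\qquad b=2\cos\bar\beta,\qquad c=\tfrac12ab(1+\zeta),\qquad c'=\tfrac12ab(1-\zeta).
\]
We record some consequences, which hold for real $n,m,k$ as well. From \eqref{eq:tan},
\begin{equation}\label{eq:pm}
1+\zeta=\frac{\cos(n-1)\alpha}{\cos\alpha\cos n\alpha},\qquad
1-\zeta=\frac{\cos(m-1)\bar\beta}{\cos\bar\beta\cos m\bar\beta}=\frac{\cos(k-1)\gamma}{\sin\gamma\sin k\gamma}.
\end{equation}
Define
\[
b_j=\frac{b\cos(n-j)\alpha}{\cos n\alpha},\quad
a_j=\frac{a\cos(m-j)\bar\beta}{\cos m\bar\beta},\quad
f_l=\frac{c'\cos(k+1-2l)\gamma}{\cos(k-1)\gamma},\quad
s_l=\frac{\sin2l\gamma}{\sin2\gamma}.
\]
Then $b_1=a_{-1}=-f_0=c$ and $b_{-1}=a_1=f_1=c'$. Put $e=cc'-b^2$ and $e'=cc'-a^2$. Using \eqref{eq:markov}, we obtain
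\begin{gather}
e=a^2-4\sin^2\gamma=-\frac{b^2\sin^2\alpha}{\cos^2n\alpha},\qquad
e'=b^2-4\sin^2\gamma=-\frac{a^2\sin^2\bar\beta}{\cos^2m\bar\beta},\label{eq:e}\\
ee'=c^2+c'^2+2cc'\cos2\gamma=\frac{c'^2\sin^22\gamma}{\cos^2(k-1)\gamma},\qquad c'^2-c^2=ee's_k.\label{eq:ee}
\end{gather}
Dividing $ee'$ by $-e'$ gives
\begin{equation}\label{eq:root}
-e=\left(\frac{b\sin\alpha}{\cos n\alpha}\right)^2=\left(\frac{\sin2\gamma\,\cos(m-1)\bar\beta}{\cos(k-1)\gamma\,\sin\bar\beta}\right)^2,
\end{equation}
which \eqref{eq:pm} simplifies to
\begin{equation}\label{eq:sym}
(\sin\alpha\,\sin\bar\beta\,\sin k\gamma)^2=(\cos n\alpha\,\cos m\bar\beta\,\cos\gamma)^2.
\end{equation}

\subsection{The representation}\label{sec:rep}

Fix a solution, with $k$ an integer of either sign, and let $[\,\cdot,\cdot\,]$ be the determinant on $\CC^2$. Choose vectors $V_0,V_1,U$ with
\[
[V_0,V_1]=a,\qquad[V_1,U]=b,\qquad[V_0,U]=c'.
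\]
Send $x_1,x_2,x_3$ to the parabolic maps $y\mapsto y+[v,y]v$ for $v=V_0,V_1,U$. Every meridian then corresponds to a vector, up to sign. We choose signs so that $V_{j+1}=aV_j-V_{j-1}$ and $U'=-g^{-1}U$. Since $hV_j=-V_{j+2}$,
\[
[V_j,V_{j+1}]=a,\quad[V_j,U]=b_{j-1},\quad[V_j,U']=b_{j+1},\quad[U,U']=e.
\]
Because $b_{p-j}=b_j$, we may likewise take $W_{j+1}=bW_j-W_{j-1}$, and then
\[
[W_{j+1},W_j]=b,\quad[V_p,W_j]=a_{j-1},\quad[gV_p,W_j]=-a_{j+1},\quad[V_p,gV_p]=e'.
\]
Finally, $\tr g=\tr h+[U,hU]=2-a^2+e=2\cos2\gamma$, so
\[
[g^lV_p,U]=-f_l,\qquad[g^lV_p,U']=f_{l+1},\qquad[U,g^lU]=es_l.
\]

Since $a_{q-j}=a_j$, the triples $(V_0,V_1,U)$ and $(V_p,W_{q+1},W_q)$ have the same determinants. Hence some $t\in\mathrm{SL}_2(\CC)$ takes the first to the second. It commutes with $g$, because both triples have product $g$. From $f_k=c'$ and $f_{k+1}=-c$ we get $g^kV_p=-V_0$. So $g^kt$ negates the independent vectors $V_0$ and $gV_0$, and $g^kt=-I$. We therefore have a representation $\pi_1X\to\mathrm{PSL}_2(\CC)$.

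For an oriented tetrahedron put
\[
z(v_0,v_1,v_2,v_3)=\frac{[v_0,v_3][v_1,v_2]}{[v_0,v_1][v_2,v_3]}.
\]
By the Pl\"ucker relation, $1+z$ is a cross-ratio of the four points of $\CC\mathrm P^1$. Call the tetrahedron \emph{positive} if $\im z>0$. The determinants above give the first three rows of Table~\ref{table}.

When $q=1$ we have $c'=a$. Take $K=aV_0-U$, so that
\[
[K,U]=a^2,\quad[K,U']=b^2,\quad[K,V_0]=a,\quad[V_{-1},K]=b.
\]
If also $k\le-2$, represent $U_k$ by $J=gV_{-1}$. Then $[V_{-1},J]=e$, $[U,J]=b$, and $[J,U']=f:=bs_{|k|-1}/s_{|k|}$. The Pl\"ucker relation gives $[K,J]=b_2$ and
\begin{equation}\label{eq:f}
f+b_2=be.
\end{equation}
This yields the remaining rows.

\begin{table}[ht]
\caption{The values of $z$.\label{table}}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|ll|ll|ll|}\hline
$S_j$&$b_jb_{j+1}/(ae)$&$D_j$&$b_j^2/(a^2e)$&$Y_j$&$b_{j+1}/b_{j-1}$\\\hline
$S'_j$&$-1-a_ja_{j+1}/(be')$&$D'_j$&$-1-a_j^2/(b^2e')$&$Y'_j$&$a_{j+1}/a_{j-1}$\\\hline
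$H_l$&$-f_l^2/(ee')$&$T_l$&$-s_l^2$&&\\\hline
$E_1$&$-1/b$&$E_2$&$b^2/e$&$E_3$&$a^2/e$\\\hline
$E_4$&$b_2/f$&$E_5$&$-a^2f/(eb_2)$&&\\\hline
\end{tabular}
\end{table}

\subsection{From positive tetrahedra to geometric triangulations}

The first lemma is standard. The second is Dadd and Duan's argument \cite[Lemma~3.1]{DD}.

\begin{lem}\label{lem:positive}
Take an ideal triangulation of a link complement, and a representation to $\mathrm{PSL}_2(\CC)$ under which every peripheral subgroup contains a nontrivial parabolic. Send each ideal vertex to the corresponding fixed point. If all the coherently oriented tetrahedra are positive, then the triangulation is geometric.
\end{lem}

\begin{proof}
The shapes around an edge multiply to $1$, so the angles there sum to a positive multiple of $2\pi$. There are as many edges as tetrahedra, so each sum is $2\pi$. A peripheral subgroup commutes with a parabolic, so it acts by translations. Hence the structure is complete.
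\end{proof}

\begin{lem}\label{lem:DD}
A geometric triangulation containing a Dadd--Duan pair admits a 2-3 move to another such triangulation.
\end{lem}

\begin{proof}
Put $v$ at infinity in the upper half-space, with $x$ acting as translation by $1$. The translates of the triangles $(y,y',y+1)$ and $(y,y',y'-1)$ tile a strip. The first triangle has an acute angle at $y$ or at $y+1$, and the side opposite that angle is a diagonal of a parallelogram made of two tiles. The two tetrahedra over this parallelogram form a strictly convex bipyramid: the dihedral angles along their common face are two angles of the parallelogram and twice the acute angle. So the 2-3 move is geometric. It exchanges the diagonal, and the two new tetrahedra at $v$ again form a pair.
\end{proof}

\section{The set of admissible solutions is nonempty}\label{sec:exist}

\subsection{Admissible solutions}

For $w=u+iv$ with $v>0$, let
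\[
\theta(w)=-\arg\cos w,\qquad\psi(w)=\arg\sin w
\]
be the continuous branches with $\theta(iv)=0$ and $\psi(iv)=\pi/2$. Also set $\theta(0)=0$. Then $\tan\theta=\tan u\tanh v$ and $\tan\psi=\cot u\tanh v$. We use the following facts, for $u>0$, without further comment.
\begin{itemize}
\item If $u<\pi/2$, then $0<\theta<u$ and $0<\psi<\pi/2-u$. If $u\ge\pi/2$, then $\theta\ge\pi/2$ and $\psi\le0$. If $u<\pi$, then $\theta<\pi$ and $\psi>-\pi/2$.
\item We have $\psi(2w)=\psi(w)-\theta(w)$ and $\psi(w)+\theta(w)=\arg\tan w\in(0,\pi)$. For $u<\pi$, the latter is less than $\pi/2$ exactly when $u<\pi/2$.
\item For real $r>0$, $\theta(rw)$ is strictly increasing and $\psi(rw)$ is strictly decreasing. Indeed, $\im(w\tan w)$ and $-\im(w\cot w)$ are positive multiples of $u\sinh2v\pm v\sin2u>0$.
\end{itemize}

In this section $n,m\ge\frac12$ and $k\in\{2\}\cup[3,\infty)$ are real. Put
\begin{gather*}
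A=\theta(\alpha),\qquad B=\theta(\beta),\qquad N=B+\psi(\alpha)+\theta(n\alpha),\\
P=\psi(\beta)+\theta(|m-1|\beta),\qquad Q=\psi(2\gamma)+\theta((k-1)\gamma).
\end{gather*}
Thus $\arg a=-A$ and $\arg b=B$.

\begin{defn}
A solution of \eqref{eq:tan} and \eqref{eq:markov} is \emph{admissible} if $\alpha$, $\beta$, $\gamma$, and $(k-1)\gamma$ lie in $\Sigma=\{0<\re w<\pi/2,\ \im w>0\}$, and both $N$ and $P+Q$ are less than $\pi/2$.
\end{defn}

Write $\omega=\arg\zeta$, $\omega_+=\arg(1+\zeta)$, and $\omega_-=-\arg(1-\zeta)$.

\begin{lem}\label{lem:angles}
An admissible solution has $\im\zeta>0$ and $P,Q>0$. The real parts of $n\alpha$ and $|m-1|\beta$ are less than $\pi/2$, and
\begin{gather}
\omega_+=A+\theta(n\alpha)-\theta(|n-1|\alpha),\label{eq:op}\\
\omega_-=B+\theta(m\beta)-\theta(|m-1|\beta)=\theta((k-1)\gamma)+\psi(\gamma)+\psi(k\gamma),\label{eq:om}\\
\pi-\omega=\omega_-+P+\psi(m\beta),\label{eq:o}\\
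N=P+Q,\qquad A+N<\pi/2,\qquad B\le\omega_-\le2Q.\label{eq:key}
\end{gather}
\end{lem}

\begin{proof}
We have $P>0$ and $Q=\psi(\gamma)+\theta((k-1)\gamma)-\theta(\gamma)\ge\psi(\gamma)>0$. Hence $\theta(n\alpha)$ and $\theta(|m-1|\beta)$ are less than $\pi/2$. This bounds the real parts as claimed, and it follows that $\re m\beta$ and $\re k\gamma$ are less than $\pi$.

Take arguments in \eqref{eq:pm}. The right side of \eqref{eq:op} lies in $(0,\pi)$, which proves \eqref{eq:op} and $\im\zeta>0$. Both expressions in \eqref{eq:om} lie in $(-\pi/2,3\pi/2)$, so they equal $\omega_-\in(0,\pi)$. Similarly $\pi-\omega=\arg\tan\beta+\arg\tan m\beta$, which is \eqref{eq:o}.

By \eqref{eq:root}, both $2N$ and $2(P+Q)$ are arguments of $-e$. They lie in $(0,\pi)$, so they agree. Now $-e=4\sin^2\gamma+(-a^2)$ is a sum of two numbers in the upper half-plane, with arguments $2\psi(\gamma)$ and $\pi-2A$. Since $2\psi(\gamma)\le2Q<2N$, we must have $2N<\pi-2A$. Finally, \eqref{eq:om} gives $B\le\omega_-$ and
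\[
2Q-\omega_-=\bigl(\theta((k-1)\gamma)-\theta(\gamma)\bigr)+\bigl(\psi(2\gamma)-\psi(k\gamma)\bigr)\ge0.\qedhere
\]
\end{proof}

\subsection{Admissible solutions do not degenerate}

\begin{lem}\label{lem:compact}
Take a convergent sequence of parameters $(n,m,k)$ along which either $n=2$, or $m$ and $k$ are constant. Any corresponding sequence of admissible solutions has a subsequence converging to an admissible solution.
\end{lem}

\begin{proof}
Pass to a subsequence so that all real parts and angles converge, all imaginary parts converge in $[0,\infty]$, and $\zeta$ converges in the Riemann sphere. Denote limits by a star. If an imaginary part tends to $\infty$, the corresponding product in \eqref{eq:tan} tends to $-1$. When $k=2$, \eqref{eq:pm} reads
\begin{equation}\label{eq:k2}
2(1-\zeta)\sin^2\gamma=1.
\end{equation}

Suppose first that $\zeta_*\notin\R\cup\{\infty\}$. By \eqref{eq:tan} and \eqref{eq:k2}, $\gamma_*\in\Sigma$, and $\alpha_*$ is finite with positive real and imaginary parts. Then \eqref{eq:e} gives $\im e_*<0$, so $b_*\ne0$. By \eqref{eq:tan}, $\beta_*$ is therefore also finite with positive real and imaginary parts. We have $A_*+N_*\le\pi/2$ with $A_*>0$ and $N_*>B_*>0$. So $A_*$, $B_*$, and $N_*=P_*+Q_*$ are less than $\pi/2$, and $\alpha_*,\beta_*\in\Sigma$. If $k\ge3$, then $\psi(2\gamma_*)\ge0$, so $\theta((k_*-1)\gamma_*)\le Q_*<\pi/2$. The limit is admissible.

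It remains to exclude $\zeta_*\in\R\cup\{\infty\}$. If $\alpha_*$ were finite with positive real and imaginary parts, then $1+\zeta_*$ would be finite and nonzero, with argument in $(0,\pi/2]$ by \eqref{eq:op} and \eqref{eq:key}. So either $\alpha_*$ is real, in which case $\zeta_*\in[0,\infty]$, or we are in Case~1.

\smallskip
\emph{Case 1: $\alpha_*$ is nonzero and imaginary, or $\im\alpha\to\infty$.} Then $\zeta_*\in[-1,0)$ and $\omega\to\pi$. By \eqref{eq:tan}, the arguments of $\tan\beta$, $\tan m\beta$, $\tan\gamma$, and $\tan k\gamma$ tend to $0$. So eventually $\re m\beta,\re k\gamma<\pi/2$, and then $P,Q\le\pi-\omega$. Thus $N_*=0$. But $\psi(\alpha)+\theta(n\alpha)$ tends to $\pi/2+(n_*-1)(\re\alpha)_*\ge\pi/4$, a contradiction.

\smallskip
\emph{Case 2: $\zeta_*=0$.} Then $\alpha\to0$ and $b$ is bounded, so \eqref{eq:e} gives $\sin^2\gamma\to1$. This forces $\gamma_*=\pi/2$ and $k=2$, contradicting \eqref{eq:k2}.

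\smallskip
\emph{Case 3: $0<\zeta_*<\infty$.} Then $\alpha_*$ and $n_*\alpha_*$ lie in $(0,\pi/2)$, so
\begin{equation}\label{eq:lim}
\omega_*=0,\qquad P_*+Q_*=B_*.
\end{equation}
If $\omega_-\to0$, then $B_*=P_*=0$, contradicting \eqref{eq:o} because $\psi\le\pi/2$. So $\omega_-$ has a positive limit. Hence $\zeta_*\ge1$, and $Q_*>0$ by \eqref{eq:key}.

Suppose $\zeta_*=1$ and $\gamma_*$ is finite. Then $k\ge3$ by \eqref{eq:k2}, and $(k_*-1)\gamma_*=\pi/2$ by \eqref{eq:pm}. So $\omega_--Q=\theta(\gamma)+\psi(k\gamma)\to0$. Now \eqref{eq:o} and \eqref{eq:lim} give $B+\psi(m\beta)\to\pi$. This requires both $\re\beta\to\pi/2$ and $\re m\beta\to0$, which is absurd.

Suppose $\zeta_*=1$ and $\im\gamma\to\infty$. By \eqref{eq:e}, $\im\beta-\im\gamma$ is bounded. Comparing growth rates in \eqref{eq:sym} gives $m_*=k_*\ge2$. But then $P_*\ge B_*$, so $Q_*=0$, a contradiction.

Suppose $\zeta_*>1$. Then $\omega_-\to\pi$, so $Q_*=B_*=\pi/2$ and $P_*=0$. We claim $\gamma_*=iv$ with $0<v<\infty$. For $k=2$ this follows from \eqref{eq:k2}. For $k\ge3$ we have $\re\gamma<\pi/4$ and $\theta(\gamma)+\psi(k\gamma)=\omega_--Q\to\pi/2$, which forces $\re\gamma\to0$; the claim then follows from \eqref{eq:tan}. By \eqref{eq:e}, $b_*$ is finite and nonzero. Since $B_*=\pi/2$, we get $\re\beta_*=\pi/2$ and $\im\beta_*>0$, so $P_*=0$ forces $m_*=1$. Thus $\tan^2\bar\beta_*=-\zeta_*=-\coth v\coth k_*v$, and \eqref{eq:sym} becomes
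\[
\bigl(\sin^2\alpha_*+\zeta_*^2\cos^2\alpha_*\bigr)\,\frac{\sinh2k_*v}{\sinh2v}=1.
\]
This is impossible, as both factors exceed $1$.

\smallskip
\emph{Case 4: $\zeta_*=\infty$.} Then $\alpha_*$ and $\beta_*$ are real and positive, $\gamma\to0$, and $\zeta\sin^2\gamma\to-1/k_*$. By \eqref{eq:markov}, $cc'$ is bounded, so $ab\to0$. By \eqref{eq:e}, if one of $a,b$ tends to $0$, so does the other. Thus $\alpha_*=\beta_*=\pi/2$, which gives $n_*\le1$ and $m_*\le2$. By hypothesis, $m$ and $k$ are constant.

Multiply the second equation in \eqref{eq:e} by $\zeta$, and note that $\zeta b^2=-2\sin2\bar\beta\tan m\bar\beta$. If $m\ne1$, then $\zeta b^2\to0$, so $\zeta a^2\to-4\cos^2(m\pi/2)/k<0$. But $\arg(\zeta a^2)=\psi(\alpha)-A+\arg\tan n\alpha$ has its limit in $[-\pi/2,\pi/2]$. If $m=1$, then $\zeta b^2\to-4$, so $\zeta^2a^2\to4/k-4<0$. But $\zeta a=2\sin\alpha\tan n\alpha$ has a real or infinite limit. Both are contradictions.
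\end{proof}

\subsection{Existence}

\begin{prop}\label{prop:exist}
There is an admissible solution for all $n,m\ge\frac12$ and $k\in\{2\}\cup[3,\infty)$.
\end{prop}

\begin{proof}
First let $n=m=1$ and put $\xi=-1/\zeta$. The equations reduce to
\[
\tan^2\alpha=\zeta,\qquad\tan^2\beta=-\bar\zeta,\qquad\tan^2\gamma=-\tfrac12(1+\xi^2),\qquad\xi=\tan\gamma\tan k\gamma.
\]
The last follows from the third if $k=2$ and $\xi^2+\xi+2=0$, or if $k=3$ and $\xi^3+5\xi^2+3\xi+7=0$. Take the root with $\im\xi>0$. The real root of the cubic lies in $(-4.7,-4.6)$, so for $k=3$ we have $-0.2<\re\xi<-0.15$ and $1.48<|\xi|^2<1.53$.

In both cases $\re\xi<0$. Since $\tan^2$ maps $\Sigma$ onto the upper half-plane, we can choose $\alpha,\beta,\gamma\in\Sigma$. For $k=3$ we have $|1+\xi^2|<1$, so $|\tan\gamma|<1$ and $2\gamma\in\Sigma$. Next, $N<\arg\tan\beta+\arg\tan\alpha=\pi/2$. Both $P$ and $Q$ lie in $(0,\pi/2)$, and $P+Q\equiv N\pmod\pi$ by \eqref{eq:root}. So $P+Q=N$, and the solution is admissible.

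Let $k_0=\min(k,3)$ and follow the polygonal path of parameters
\[
(1,1,k_0)\to(2,1,k_0)\to(2,m,k)\to(n,m,k).
\]
By Lemma~\ref{lem:compact}, the set of points on the path having an admissible solution is closed. It is also open. Indeed, after eliminating $\zeta$ we have three holomorphic equations in $(\alpha,\bar\beta,\gamma)$, and admissibility is an open condition. For fixed parameters the admissible solutions form an analytic set, which is compact by Lemma~\ref{lem:compact} and hence finite. An isolated zero of a holomorphic map $\CC^3\to\CC^3$ has positive local degree, so it persists under small perturbations.
\end{proof}

\section{The triangulations are geometric}\label{sec:geom}

\begin{thm}\label{thm:main}
Let $k\ge2$ and $p,q\ge1$.
\begin{enumerate}
\item The triangulation $\tau$ of $X(k,p,q)$, which has $p+q+k$ tetrahedra, is geometric.
\item If the closure of $C^k\sigma_1^p\sigma_2^{-q}$ is a knot, or if $q=1$, then $\hat\tau$ is geometric and $X(k,p,q)$ has infinitely many geometric triangulations. There is one with exactly $T$ tetrahedra for every integer $T\ge(p+q)/2+k+5$.
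\end{enumerate}
\end{thm}

Fix an admissible solution with $n=p/2$ and $m=q/2$. Lemma~\ref{lem:angles} will handle most of the tetrahedra. Those in the middle of a short twist region need an extra estimate.

\subsection{Small exponents}

Call $w\in\CC$ \emph{good} if $|w-2|<2(\re w-1)$. Good numbers have real part greater than $4/3$, and $w$ is good if $|w-2|<2/3$. For non-real $w$, the condition says that in the triangle $0,2,w$ the angle at $2$ is more than twice the angle at $0$. For $w=a$ these angles are $2\psi(\alpha/2)$ and $A$. Hence
\begin{equation}\label{eq:good}
\re a>1\iff2\psi(\alpha/2)>A,\qquad\quad a\text{ is good}\iff\psi(\alpha/2)>A,
\end{equation}
and similarly for $b$.

\begin{lem}\label{lem:small}
If $p$ is odd, then $\re a>1$. If $q$ is odd, then $\re b>1$. If both are odd, then $a$ is good unless $p=1<q$, and $b$ is good unless $q=1$.
\end{lem}

\begin{proof}
We begin with two observations. First, let $\nu=\sin(k-2)\gamma/\sin k\gamma$, so that $4\sin^2\gamma=(1-\nu)ab/c'$ by \eqref{eq:pm}. If $k=2$, then $\nu=0$. If $k\ge3$, then $\nu=(\rho-1)/(\rho+1)$ with $\rho=\tan(k-1)\gamma/\tan\gamma$. Both tangents lie in the first quadrant, so $\re\rho>0$. The formula $|\tan(u+iv)|^2=(\cosh2v-\cos2u)/(\cosh2v+\cos2u)$ gives $|\rho|\ge1$. Hence $|\nu|<1$, $\re\nu\ge0$, and $|1-\nu|<\sqrt2$. Also $\arg\nu=\psi((k-2)\gamma)-\psi(k\gamma)>0$, and by \eqref{eq:om},
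\begin{equation}\label{eq:nu}
\arg\nu+\omega_-\le Q+\arg\tan\gamma<\pi.
\end{equation}

Second, let $w$ be non-real, put $x=\re w$ and $d=|w-2|$, and suppose
\begin{equation}\label{eq:R}
|\arg w|+2|\arg(w-1)|+|\arg(2-w)|<\pi.
\end{equation}
Then $x>1$. The imaginary part of $w(w-1)^2/(w-2)=w^2+1+2/(w-2)$ has sign opposite to $\im w$, so $xd^2<1$. We have $|w|^2=d^2+4x-4$ and $|w-1|^2=d^2+2x-3$. So if $x\le3/2$, then
\begin{equation}\label{eq:bounds}
|w|<\frac{2x-1}{\sqrt x},\quad|w-1|^2<\frac{(x-1)(2x-1)}x,\quad\frac{|w-1|^2}d<\frac{(x-1)(2x-1)}{\sqrt x}.
\end{equation}
If $w$ is not good, then $4x(x-1)^2<1$ and $(\im w)^2\ge3x^2-4x$, whence
\begin{equation}\label{eq:bad}
x<1.42\qquad\text{and}\qquad\re(w^2-w)\le4/9.
\end{equation}

\smallskip
\emph{Large exponents.} We have $\re\alpha<\pi/p$, so $\re a>1$ if $p\ge3$. If $p\ge5$, then $\psi(2\alpha)>0$, so $\psi(\alpha/2)>\psi(\alpha)>A$ and $a$ is good. If $q\ge7$, then $\re\beta<\pi/5$, so $b$ is good and $\re b>\sqrt2$.

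\smallskip
\emph{The real parts when $p=1$ or $q=1$.} For every integer $q$ we have $P\ge\psi(m\beta)$. So \eqref{eq:key} and \eqref{eq:o} give $\pi-2A>2P+\omega_-\ge\pi-\omega$, that is, $\omega>2A$. If $p=1$, then $\omega=A+2\psi(\alpha/2)$, so $\re a>1$. If $q=1$, then $\omega_-=B$, so $\omega_++\omega_-\le A+N<\pi/2$. This says $|\zeta|<1$, so $b=2/(1-\zeta)$ has $\re b>1$.

\smallskip
\emph{The case $q=5$.} Let $x=\re b$ and $d=|b-2|$. The inequality $2P+\omega_-<\pi$ from \eqref{eq:key} reads
\[
\arg b+\arg(b-1)+\arg(b^2-b-1)+|\arg(2-b)|<\pi,
\]
where all four terms are positive. Therefore
\[
\frac{b(b-1)}{b-2}=b+1+\frac2{b-2}\quad\text{and}\quad\frac{b(b-1)(b^2-b-1)}{b-2}=b^3+1+\frac2{b-2}
\]
lie in the lower half-plane. So $d^2<2$ and $4x^2-4x+4<d^2+2/d^2$. The left side is at least $3$, so $d<1$. Substituting $x\ge2-d$ gives $3d^2(2-d)^2<2$, and so $d<0.58$. Thus $b$ is good and $\re b>\sqrt2$.

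\smallskip
\emph{An estimate when $q=3$.} Here $c'=a/(b-1)$ and $e'=a^2(b-2)/(b-1)^2$, so \eqref{eq:e} becomes
\begin{equation}\label{eq:q3}
a^2=\frac{b(b-1)^2}{b-2}\,\bigl(1+\nu(b-1)\bigr).
\end{equation}
Also $\omega_-=B+\arg(b-1)$ and $2P=|\arg(2-b)|$. Taking arguments, we see that
\[
(2A+2P+\omega_-)+\arg(b-1)+\arg\bigl(1+\nu(b-1)\bigr)
\]
is an odd multiple of $\pi$. By \eqref{eq:key} and \eqref{eq:nu}, each of its three terms lies in $[0,\pi)$, so it equals $\pi$. Thus
\begin{equation}\label{eq:q3angle}
2A+2P+B+2\arg(b-1)\le\pi.
\end{equation}
In particular $b$ satisfies \eqref{eq:R}, so $\re b>1$. Inserting \eqref{eq:bounds} and $|\nu|<1$ into \eqref{eq:q3} gives
\begin{equation}\label{eq:q3size}
\re b<1.42\implies|a|^2<1.75,\qquad\re b<1.35\implies|a|^2<1.25.
\end{equation}

\smallskip
\emph{The case $p=3$, $q$ odd.} Let $x=\re a$ and $d=|a-2|$, and suppose $a$ is not good. From $A+N<\pi/2$ we get $2|\arg a|+2|\arg(a-1)|+|\arg(2-a)|<\pi$. So $a$ satisfies \eqref{eq:R}, and $a^2(a-1)^2/(a-2)=a^3+a+2+4/(a-2)$ lies in the upper half-plane. The latter gives $2x-1<2/d-d$, while $2x-1\le d+1$ by assumption. Using the second bound for $d\le(\sqrt{17}-1)/4$ and the first for larger $d$, we obtain
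\[
|a-1|^2/d\le1/2,\qquad|a|^2<2.18.
\]
By \eqref{eq:bad}, the number $2/(1-\zeta)=ab/c'=(a^2-a)/(a^2-a-1)$ has modulus less than $1$. If $q=1$, this contradicts $|\zeta|<1$. In general it gives $|e|<2.18+\sqrt2<3.6$, so
\[
|b|^2=|e|\,|a-1|^2/d<1.8.
\]
If $q\ge5$, this contradicts $\re b>\sqrt2$. If $q=3$, then \eqref{eq:q3size} gives $x<1.12$, so $|a-1|^2/d<0.15$ by \eqref{eq:bounds}. Then $|b|<1$, again a contradiction. So $a$ is good.

\smallskip
\emph{The case $q=3$, $p$ odd.} Suppose $b$ is not good. By \eqref{eq:bad} and \eqref{eq:q3size}, $|a|<4/3$. So $a$ is not good, and hence $p=1$. Then $a=(b^2-b)/(b^2-b-1)$, and \eqref{eq:q3angle} reads $2\arg(b^2-b-1)+2P-B\le\pi$. But $\arg(b^2-b-1)>\pi/2$ by \eqref{eq:bad}, and $2P>B$ because $\re b>1$. So $b$ is good.

\smallskip
\emph{The case $p=q=1$.} Put $w=a-1$. Then $b=a/w$, $e/a^2=(w-1)/w^2$, and $1-\nu=w^2+1/w$. We have $\arg(a^2/e)=\pi-2N-2A\in(0,\pi)$. This gives $|w|^2<2\re w$, that is, $|a-2|<1$. From $\im\nu\ge0$ we get $2|w|^2\re w\ge1$. So $2\re w>1>|a-2|$, and $a$ is good.
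\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:positive} and~\ref{lem:DD} and the counts in Section~\ref{sec:hat}, it suffices to show that the tetrahedra of $\tau$ and $\hat\tau$ are positive. We use Table~\ref{table} together with \eqref{eq:e} and \eqref{eq:ee}.

\smallskip
\emph{The tetrahedra of $\tau$.} With $r=n-j$, the number $z(S_j)$ has argument $\pi-\chi$, where
\[
\chi=\theta(|r|\alpha)+\theta(|r-1|\alpha)+2\psi(\alpha)-A.
\]
For $0\le j<p$ we have $\chi<2N<\pi$. If $r\ne\frac12$, one of $|r|,|r-1|$ is at least $1$, so $\chi>0$. If $r=\frac12$, then $p$ is odd and $\chi=2\psi(\alpha/2)-A>0$ by Lemma~\ref{lem:small}. So $S_j$ is positive. The tetrahedron $S_j'$ is positive if the same expression, formed with $\beta$ and $r=m-j$, lies in $(0,\pi)$. It is positive for the same reasons, and it is at most $2P+\omega_--2B<\pi$ by \eqref{eq:key}.

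The argument of $z(H_l)$ is $\pi-2\chi$ with $\chi=\psi(2\gamma)+\theta(|k+1-2l|\gamma)\le Q<\pi/2$. Here $\chi=Q>0$ if $k=2$, and $\chi\ge\psi(2\gamma)>0$ if $k\ge3$. This proves~(1).

\smallskip
\emph{Cases I--III.} With $r=n-j$, the argument of $z(D_j)$ is $\pi-2\chi$, where $\chi=\psi(2\alpha)+\theta(|r|\alpha)$. Only $|r|\le n$ occurs, so $\chi<N<\pi/2$. If $|r|\ge1$, then $\chi\ge\psi(\alpha)>0$. If $|r|=\frac12$, then $\chi=\psi(\alpha/2)-A>0$ because $a$ is good. The value $r=0$ occurs only in Case~II with $p\ge4$, and then $\psi(2\alpha)>0$. So $D_j$ is positive. The same argument, with upper bound $P$, shows that $D_j'$ is positive for $1\le j\le q-1$ whenever $p$ and $q\ge3$ are odd.

The tetrahedra $Y_0$ and $Y'_q$ have $z=c/c'=(1+\zeta)/(1-\zeta)$, so they are positive. In Case~I, the tetrahedra $-Y_{p-1}$ and $-Y_1'$ are positive because
\[
\arg(b_2/b)=\theta(n\alpha)-\theta(|n-2|\alpha)\quad\text{and}\quad\delta:=\arg(a/a_2)=\theta(m\beta)-\theta(|m-2|\beta)
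\]
lie in $(0,\pi)$. In Case~II, $z(Y_{-1})=1/z(Y_{p+1})=b/(a^2-b)$. This lies in the upper half-plane because $\arg(b/a^2)=B+2A\in(0,\pi)$.

For $E_1,E_2,E_3$, the arguments of $z$ are $\pi-B$, $\pi-2(N-B)$, and $\pi-2(N+A)$. All lie in $(0,\pi)$. Finally, for $2\le l\le k-1$,
\[
0<-\arg s_l=\psi(2\gamma)-\psi(2l\gamma)\le Q-\psi((k-1)\gamma)<\pi/2,
\]
so $T_l$ is positive.

\smallskip
\emph{Case IV.} Here $p=1$ and $q\ge3$ is odd. The quadruple $(\beta,\alpha,\bar\gamma,-\bar\zeta)$, in place of $(\alpha,\beta,\gamma,\zeta)$, solves the equations for the mirror image $X(-k,q,1)$. In Table~\ref{table} this exchanges $a$, $a_j$, $e'$ with $b$, $b_j$, $e$, and conjugates every entry. So the tetrahedra $Y_0$, $E_1$, $D_1,D_3,\dots,D_{q-2}$, and $-T_2,\dots,-T_{k-1}$ of the mirror image are positive by the computations above. For $E_2$, $E_4$, and $E_5$, we must show that
\[
e'/a^2,\qquad f/a_2,\qquad b^2f/(e'a_2)
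\]
lie in the upper half-plane, where now $f=as_{k-1}/s_k$. By \eqref{eq:f}, $f+a_2=ae'$. Since $p=1$, we have $c=b$, $c'=b(a-1)$, and $c'^2-c^2=ae$. So \eqref{eq:ee} gives $a=e's_k$ and $f=e's_{k-1}$.

The number $e'/a^2$ has argument $\lambda=\pi-2\theta(m\beta)-2\psi(\beta)<\pi$. Because $2(N-B)=2\psi(\alpha/2)=\omega-A$, Lemma~\ref{lem:angles} gives
\[
\pi-\lambda=2P+2\omega_--2B\le2(N-B)+\omega_-=\omega+\omega_--A<\pi-A.
\]
The last step uses that $\omega$ and $\omega_-$ are two angles of the triangle $0,1,\zeta$. Thus $A<\lambda<\pi$, and $E_2$ is positive. It also follows that $\delta<\pi/2$ and $\lambda+\delta<\pi$.

Let $\kappa=-\arg s_{k-1}\in[0,\pi/2)$. The recursion $s_{l+1}/s_l=2\cos2\gamma-s_{l-1}/s_l$ shows that $f/a=s_{k-1}/s_k$ lies in the upper half-plane. Its argument $\lambda-A-\kappa$ lies in $(-\pi/2,\pi)$, so it is positive. Hence $\arg(f/a_2)=\lambda-A-\kappa+\delta\in(0,\pi)$, and $E_4$ is positive.

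It follows that $f/(f+a_2)=s_{k-1}/a$ lies in the upper half-plane, so $\kappa<A$. Therefore $b^2f/(e'a_2)$ has argument $2B+A-\kappa+\delta>0$. To bound this from above, note that $1-\tan\beta\tan(m-1)\beta$ lies in the lower half-plane and has argument $2B-\omega_-$. So $2B<\omega_-$. Also $a=2/(1+\zeta)$, so $A=\omega_+$, and $\re a>1$ gives $|\zeta|<1$. Hence $2B+A<\omega_-+\omega_+<\pi/2$. Since $\delta<\pi/2$, the tetrahedron $E_5$ is positive.
\end{proof}

The identifications of the links with $q=1$ in \cite[Sections~5 and~6]{Ni}, and the counts in Cases~II and~III, give the following.

\begin{cor}
The complement of every hyperbolic T-link on three strands has infinitely many geometric triangulations. For $n\ge7$, the complement of the $(-2,3,n)$-pretzel has one with exactly $T$ tetrahedra for every $T\ge(n+3)/2$ if $n$ is odd, and for every $T\ge n/2$ if $n$ is even.\qed
\end{cor}

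\section{Extending the construction to almost all 3-braids}\label{sec:extend}

The moves in Case~I involve only two adjacent twist regions. This lets us carry them out inside a long braid.

\begin{thm}\label{thm:generic}
There is an integer $r$ with the following property. If a word $u$ in $\sigma_1$ and $\sigma_2^{-1}$ contains the subword $(\sigma_1^4\sigma_2^{-4})^r$, then for every $k\in\Z$ the closure of $C^ku$ is hyperbolic, and its complement has infinitely many geometric triangulations.
\end{thm}

Among the $2^\ell$ words of length $\ell$, the proportion not covered is at most $(1-2^{-8r})^{\lfloor\ell/8r\rfloor}$. The proof uses four known results.
\begin{enumerate}
\item[(a)] The layered triangulation of a hyperbolic punctured torus bundle is its Epstein--Penner decomposition \cite{La}.
\item[(b)] A marked punctured torus group depends continuously, in the algebraic topology, on its end invariants \cite[Theorem~B]{Mi}.
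\item[(c)] Given $\Lambda>1$ and a small $\epsilon>0$, there is a constant such that filling a cusp of any finite-volume hyperbolic 3-manifold, along a slope of larger normalized length, gives a hyperbolic manifold. Outside the $\epsilon$-thin neighborhoods of the cusps and of the core, the two manifolds are $\Lambda$-bilipschitz. This is due to Hodgson--Kerckhoff \cite{HK} and Brock--Bromberg \cite{BB}; see \cite{CFP} for this form.
\item[(d)] Finitely many convex polyhedra with projective face pairings can be compatibly subdivided into tetrahedra without new vertices \cite[Theorem~5.2]{Ge}.
\end{enumerate}
Statements (a) and (b) also apply to 4-punctured sphere bundles, with cusp neighborhoods on which the four boundary curves of the fiber have equal length. Indeed, both fibers regularly cover the orbifold $S^2(2,2,2,\infty)$, and the layered triangulations have the same lift to $\mathbb H^3$.

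\begin{proof}[Proof of Theorem~\ref{thm:generic}]
\emph{The model.} Let $M$ be the bundle with $p=q=4$. Let $\eta>1$ satisfy $\eta^4+\eta^2=4$, put $\zeta=i\eta$, and take $\alpha=\beta\in\Sigma$ with $\tan^2\alpha=\zeta/(2+\zeta)$. Then the first two equations of \eqref{eq:tan} hold, and \eqref{eq:markov} holds with $\gamma=0$. The construction of Section~\ref{sec:rep} gives a representation of $\pi_1M$ in which $g$ is parabolic.

Triangulate $M$ as in Section~\ref{sec:tau}, but keep the four cones, and apply \eqref{eq:move} to all the $S_j$ and all the $S_j'$. This gives the cones and the eight tetrahedra
\[
Y_0,\ D_1,\ D_3,\ -Y_4,\qquad-Y_0',\ D_1',\ D_3',\ Y_4'.
\]
We have $\re\alpha<\pi/4$ and $\arg\tan\alpha+\arg\tan2\alpha=\pi/2$, so these eight are positive by the formulas of Section~\ref{sec:geom}. Each cone has shape parameter $-c'/c$. Its cusp triangle is isosceles with base angles $\arctan\eta>\pi/4$, and so is acute. By Lemma~\ref{lem:positive}, the triangulation is geometric.

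In $M_\infty=\mathbb H^3/F$, let $\mathcal R$ be the union of the first four tetrahedra and the $t^{-1}$-translates of the last four. It contains the Dadd--Duan pair $Y_0$, $t^{-1}Y_4'$. Each boundary face of $\mathcal R$ is either a face of the layered triangulation with no vertex on the axis, or the base of one of the four cones.

\smallskip
\emph{The boundary of $\mathcal R$.} To each meridian of the braid assign the horoball on whose boundary it translates by $1$, and ignore the axis cusp. We claim that each boundary face of $\mathcal R$ has the following property in $\mathbb H^3$.
\begin{itemize}
\item[$(*)$] Some point is equidistant from the horoballs at its three vertices and strictly farther from all the others.
\end{itemize}
For a face of the layered triangulation this follows from (a), since the Epstein--Penner decomposition is dual to the Voronoi decomposition of the horoballs \cite{EP}.

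For the bases of the cones, put the fixed point of $g$ at infinity. The horoball at a vector $v$ has Euclidean diameter proportional to $1/|[v,gv]|$. The trace computation of Section~\ref{sec:rep} gives $[V_j,gV_j]=b_j^2$ and $[W_j,gW_j]=a_j^2$. By (a), the largest horoballs are joined to infinity by edges of the layered triangulation. Here $a_j=\bar b_j$, and
\[
|b_1/b|=|b_3/b|=\tfrac12|a|\,|1+i\eta|>1,\qquad|b_2/b|=|1+i\eta|>1.
\]
So the largest horoballs are exactly those at the vertices of the bases of the cones, and the others are smaller by a definite factor. The cusp triangles are acute, so they form the Delaunay triangulation of these vertices, with no fourth vertex on any circumcircle. A point high above a circumcenter now satisfies $(*)$.

\smallskip
\emph{Convergence.} Let $u_i$ contain $(\sigma_1^4\sigma_2^{-4})^{2i}$, and let $k_i\in\Z$. It suffices to prove the conclusion for the complement $X_i$ of the closure of $C^{k_i}u_i$ when $i$ is large.

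Let $M_i$ be the corresponding bundle, with its fiber marked at the middle of the subword. The end invariants of its fiber group are the two slopes fixed by the monodromy, and these converge to those of $M$. By (b) the fiber groups converge algebraically, so the shapes in each layer of the layered triangulation converge. These triangulations are geometric and their periods tend to infinity. Hence $M_i$ converges geometrically to $M_\infty$.

In particular, the cusp torus of the axis contains annuli with core $g$ and modulus tending to infinity. The meridian of the axis crosses $g$ once, so its normalized length tends to infinity, whatever $k_i$ is. By (c), $X_i$ is eventually hyperbolic and also converges geometrically to $M_\infty$. The induced representations of $F$ converge, they take meridians to meridians, and the horoball packings converge on compact sets.

\smallskip
\emph{Inserting $\mathcal R$.} Use these representations to straighten the eight tetrahedra of $\mathcal R$ in $X_i$. For large $i$ they remain positive. Property $(*)$ is open, so the boundary faces of $\mathcal R$ become faces of the Epstein--Penner decomposition of $X_i$.

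Count the preimages, in the eight tetrahedra, of a generic point of $X_i$. This number changes only across images of boundary faces, so it is constant on each Epstein--Penner cell. Its maximum is therefore attained next to the center of the image of some boundary face. There the count is at most $1$ for large $i$, because this holds in $M_\infty$ and the ends of the tetrahedra lie in the horoballs. So the eight tetrahedra have disjoint embedded interiors and fill a union of cells.

Replacing those cells by the eight tetrahedra gives a face-to-face decomposition of $X_i$ into convex ideal polyhedra. Apply (d) in the Klein model. The result is a geometric triangulation that still contains the Dadd--Duan pair, and Lemma~\ref{lem:DD} completes the proof.
\end{proof}

The argument gives no value for $r$. It also leaves the conjecture of \cite{FHH} unproved for the closed 3-braids outside Theorems~\ref{thm:main}(2) and~\ref{thm:generic}. For a word with $2s$ twist regions, the moves of Section~\ref{sec:tau} leave a solid torus around the axis with $2s$ vertices on its boundary. We do not know a triangulation of this solid torus that is geometric for all words.

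\begin{thebibliography}{99}

\bibitem{ASWY} H. Akiyoshi, M. Sakuma, M. Wada, and Y. Yamashita, \emph{Punctured torus groups and 2-bridge knot groups (I)}, Lecture Notes in Math. 1909, Springer, 2007.

\bibitem{BB} J. Brock and K. Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. \textbf{192} (2004).

\bibitem{CFP} D. Cooper, D. Futer, and J. S. Purcell, \emph{Dehn filling and the geometry of unknotting tunnels}, Geom. Topol. \textbf{17} (2013).

\bibitem{DD} B. Dadd and A. Duan, \emph{Constructing infinitely many geometric triangulations of the figure eight knot complement}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{EP} D. B. A. Epstein and R. C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. \textbf{27} (1988).

\bibitem{FH} W. Floyd and A. Hatcher, \emph{Incompressible surfaces in punctured-torus bundles}, Topology Appl. \textbf{13} (1982).

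\bibitem{FHH} D. Futer, E. Hamilton, and N. R. Hoffman, \emph{Infinitely many virtual geometric triangulations}, J. Topol. \textbf{15} (2022).

\bibitem{FKP} D. Futer, E. Kalfagianni, and J. S. Purcell, \emph{Cusp areas of Farey manifolds and applications to knot theory}, Int. Math. Res. Not. (2010).

\bibitem{GTZ} S. Garoufalidis, D. P. Thurston, and C. K. Zickert, \emph{The complex volume of $\mathrm{SL}(n,\CC)$-representations of 3-manifolds}, Duke Math. J. \textbf{164} (2015).

\bibitem{Ge} H. Ge, \emph{Geometric ideal triangulations of hyperbolic 3-manifolds}, arXiv:2609.27635.

\bibitem{Gu} F. Gu\'eritaud, \emph{On canonical triangulations of once-punctured torus bundles and two-bridge link complements}, with an appendix by D. Futer, Geom. Topol. \textbf{10} (2006).

\bibitem{GS} F. Gu\'eritaud and S. Schleimer, \emph{Canonical triangulations of Dehn fillings}, Geom. Topol. \textbf{14} (2010).

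\bibitem{HP} S. L. Ham and J. S. Purcell, \emph{Geometric triangulations and highly twisted links}, arXiv:2005.11899.

\bibitem{HK} C. D. Hodgson and S. P. Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. \textbf{162} (2005).

\bibitem{IMP} D. Ibarra, D. V. Mathews, and J. S. Purcell, \emph{On geometric triangulations of double twist knots}, arXiv:2504.09901.

\bibitem{La} M. Lackenby, \emph{The canonical decomposition of once-punctured torus bundles}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem{Mi} Y. N. Minsky, \emph{The classification of punctured-torus groups}, Ann. of Math. \textbf{149} (1999).

\bibitem{Ni} B. Nimershiem, \emph{Geometric triangulations of a family of hyperbolic 3-braids}, arXiv:2108.09349.

\bibitem{Th} E. K. Thompson, \emph{Triangulations of the `magic manifold' and families of census knots}, arXiv:2503.06198.

\end{thebibliography}

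\end{document}
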